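\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}

\begin{document}

\title[Legendre functions of large complex degree]{Sharp error bounds for the Legendre and allied functions\\ of large complex degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes and Olde Daalhuis obtained inverse factorial expansions for the associated Legendre and Ferrers functions of large degree $\nu$. Along every non-real ray in the $\nu$-plane, their error bounds exceed the first neglected term by an exponentially large factor. We bound the remainders by explicit multiples of that term in the full sector $|\arg\nu|\le\pi-\delta$. For $Q_\nu^\mu(z)$ with real $\mu$, $N$ retained terms and $\Re\nu>N-\frac12$, we also study the best multiple. For $z>1$ and $N\ge1$ it equals $1$. For complex $z$ it is $\sqrt{\pi N/2}+\O(N^{-1/2})$, and for all large $N$ it coincides with the best multiple for the Bessel function $K_\mu$. The method also gives error bounds for the large-$c$ expansion of $F(a,b;c;z)$ that are uniform in a closed half-plane of $c$, for every $z$ in the cut plane.
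\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the associated Legendre functions $P_\nu^\mu$, $Q_\nu^\mu$ and the Ferrers functions $\mathsf P_\nu^\mu$, $\mathsf Q_\nu^\mu$ when the degree $\nu$ is large and complex. Nemes and Olde Daalhuis \cite{NOD} expanded these functions in inverse factorial series with elementary coefficients. They supplied error bounds, from which they deduced the expansions for $\Re\nu\to+\infty$ with $\Im\nu$ bounded. Our aim is to find bounds of the right size without that restriction, and to identify the best constants in them. The theorems are stated in Sections \ref{SecF}--\ref{SecFerrers} and proved in Sections \ref{SecProofF}--\ref{SecProofBest}.

We use the definitions of \cite[Chs.\ 14, 15]{DLMF}; in particular, $\mathbf F$ is the regularised hypergeometric function. The cut plane $\mathbb C\setminus(-\infty,1]$ is parametrised by $\cosh\xi$ with $\xi\in\DD_1=\{\xi:\Re\xi>0,\ |\Im\xi|<\pi\}$. Throughout, $N$ is a non-negative integer and
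\[
\kappa=\nu+\tfrac12,\qquad \lambda=\nu-N+\tfrac12,\qquad \theta=\arg\lambda,\qquad x=\frac{\e^{\xi}}{2\sinh\xi}.
\]
As $\xi$ ranges over $\DD_1$, the variable $x$ covers the half-plane $\Re x>\frac12$ apart from the point $1$. With
\[
G(x)=\Gamma(\nu+\mu+1)\Gamma(\nu-\mu+1)\,\mathbf F\left(\tfrac12+\mu,\tfrac12-\mu;\kappa+1;1-x\right),
\]
the function of the second kind is (see \cite[\S1]{NOD})
\begin{equation}\label{QG}
\e^{-\pi\im\mu}Q_\nu^\mu(\cosh\xi)=\sqrt{\frac{\pi}{2\sinh\xi}}\,\frac{\e^{-\kappa\xi}G(x)}{\Gamma(\nu-\mu+1)}.
\end{equation}
The terms of the inverse factorial series are
\[
T_n(x)=a_n(\mu)\Gamma\left(\nu-n+\tfrac12\right)(2x)^n,\qquad a_n(\mu)=\frac{(\frac12+\mu)_n(\frac12-\mu)_n}{(-2)^nn!},
\]
and the remainders $R_N^{(Q)}$, $R_N^{(P)}$ are defined by
\begin{gather}
G(x)=\sum_{n=0}^{N-1}T_n(x)+R_N^{(Q)},\label{Qexp}\\
\sqrt{2\pi\sinh\xi}\;\Gamma(\nu-\mu+1)P_\nu^\mu(\cosh\xi)=\e^{\kappa\xi}\left(\sum_{n=0}^{N-1}T_n(1-x)+R_N^{(P)}\right)+C\e^{-\kappa\xi}G(x).\label{Pexp}
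\end{gather}
The multiplier $C$ will be specified later, and the last term of \eqref{Pexp} is expanded by \eqref{Qexp}.

Our bounds involve the quantities
\[
\chi(p)=\frac{\sqrt\pi\,\Gamma(\frac p2+1)}{\Gamma(\frac p2+\frac12)},\qquad
\Omega_N(\mu)=\frac{\Gamma(N+\frac12+\Re\mu)\Gamma(N+\frac12-\Re\mu)}{|\Gamma(N+\frac12+\mu)\Gamma(N+\frac12-\mu)|},
\]
so that $\Omega_N(\mu)=1$ for real $\mu$. For $p>0$ we also put
\[
V_p(\varphi)=\begin{cases}1&\text{if }|\varphi|\le\frac\pi2,\\ \min(|\csc\varphi|,\chi(p))&\text{if }\frac\pi2<|\varphi|\le\pi,\\ 2\chi(p)|\sec\varphi|^p&\text{if }\pi<|\varphi|<\frac{3\pi}2,\end{cases}
\]
and for complex $p$ with $\Re p>0$ we set $V_p=(|p|/\Re p)\e^{\pi|\Im p|}V_{\Re p}$.

We rely on two tools.

(1) The quotient $R_N^{(Q)}/T_N(x)$ is $\lambda$ times the Laplace transform of a function that does not depend on $\nu$ (Lemma \ref{LemRep}). The factor $\Gamma(\lambda)$ is thus extracted before any absolute values are taken.

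(2) On the imaginary axis, the squared modulus of such a transform is expressed by a Fourier integral (Lemma \ref{LemMod}). This leads to the best constants.

\subsection*{Legendre functions for large complex $\nu$ and fixed $\mu$}
In our notation, \cite[Theorem 3.2]{NOD} states that
\begin{equation}\label{old}
\big|R_N^{(Q)}\big|\le\Omega_N(\mu)\frac{\Gamma(\Re\lambda)}{|\Gamma(\lambda)|}\,|T_N(x)|
\end{equation}
for $\xi\in\DD_1$, $|\Re\mu|<N+\frac12$ and $\Re\nu>N-\frac12$. The quotient of gamma functions grows exponentially along every non-real ray. Under the same hypotheses, Theorem \ref{ThmQ} gives
\begin{equation}\label{new}
\big|R_N^{(Q)}\big|\le\Omega_N(\mu)\min\left(\sec\theta,\,1+\chi\left(N+\tfrac12\right)\right)|T_N(x)|.
\end{equation}
The factor in \eqref{new} is bounded independently of $\nu$ and $\xi$. It never exceeds the factor in \eqref{old}, because $|\Gamma(\lambda+1)|\le\Gamma(\Re\lambda+1)$. Theorem \ref{ThmP} provides the same uniform constant for $P_\nu^\mu$.

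Theorem \ref{ThmSector} extends the error bounds, with larger constants, to $|\arg\nu|\le\pi-\delta$. The negative axis cannot be included unless $2\mu$ is an odd integer, since otherwise $G(x)/T_0(x)$ vanishes at $\nu=-\frac12,-\frac32,\dots$.

\subsection*{Best constants}
Let $\mu$ be real. For $\xi>0$ and real $\nu$, the remainder $R_N^{(Q)}$ is at most the first neglected term in modulus, by \eqref{old}. Theorem \ref{ThmOne} shows that, for $N\ge1$, this remains true for every complex $\nu$ with $\Re\nu>N-\frac12$.

For complex $\xi$, Theorem \ref{ThmBest} shows that the best constant in this half-plane is $\sqrt{\pi N/2}+\O(N^{-1/2})$. For $N\ge N_0(\mu)$ it is exactly the best constant for the large-argument expansion of $K_\mu(w)$ in $|\arg w|<\pi$. We do not compute $N_0(\mu)$, and we have not been able to decide whether the two constants agree for every $N$.

\subsection*{Ferrers and hypergeometric functions}
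The bounds for the Ferrers functions are given in Corollary \ref{CorFerrers}. For the large-$c$ expansion of $F(a,b;c;z)$ with $\Re z\le\frac12$, the multiple of the first neglected term in \cite[Theorem 2.2]{NOD} is at least $N/|a|$. Theorem \ref{ThmF} gives a multiple of order $\sqrt N$ that is uniform in $z$ and in a closed half-plane of $c$. For $\Re z>\frac12$, the bound in \cite[Theorem 2.1]{NOD} needs $\Re a<1$ and loses the order of the first neglected term as $|\Im c|/\Re c\to\infty$. Theorem \ref{ThmF} has neither limitation.

\subsection*{Earlier asymptotic results}
Large-parameter expansions of the hypergeometric function in sectors go back to Watson \cite{Watson}, and the large-$c$ case was analysed by Wagner \cite{Wagner}. The validity of \eqref{Qexp} in a sector in the sense of Poincar\'e can be obtained by re-expanding such results, so our contribution lies in the bounds. Nemes \cite{NemesJacobi} used Watson's results to establish related expansions of the Jacobi functions in sectors. His error bounds for the inverse factorial series contain the gamma function of the real part of the degree, as in \eqref{old}.

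Inverse factorial solutions of difference equations were studied by Olver \cite{Olver}, Olde Daalhuis \cite{OD} and Nemes \cite{NemesDiff}; the last paper obtains the expansions when the imaginary part of the large variable is of the order of the square root of its real part. Lemma \ref{LemRep} is a Mellin--Borel representation of the type used in \cite{OD,NemesDiff}. For other recent work, see Dunster \cite{Dunster} on uniform expansions and Huang et al.\ \cite{HLWW} on the Jacobi polynomials.

Lemmas \ref{LemI} and \ref{LemMix} adapt Nemes' treatment of the Bessel functions \cite{NemesBessel}, which is the source of the constant $1+\chi(N+\frac12)$. Generalised Stieltjes representations of hypergeometric remainders appear in Karp and L\'opez \cite{KL}.

\section{Hypergeometric function for large $c$ and fixed $a$, $b$: error bounds}\label{SecF}

For $c\notin\mathbb Z_{\le0}$ and $z\in\mathbb C\setminus[1,+\infty)$, write
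\[
F(a,b;c;z)=\sum_{n=0}^{N-1}t_n+R_N^{(F)},\qquad t_n=\frac{(a)_n(b)_n}{(c)_nn!}z^n.
\]

\begin{theorem}\label{ThmFone}
Let $a$, $b$ be real, $N>\max(-a,-b)$ and $z\le0$. Then $|R_N^{(F)}|\le|t_N|$ for every complex $c\notin\mathbb Z_{\le0}$ with $\Re c\ge\frac12(b-N)$.
\end{theorem}

In the next theorem $\gamma=c+N-1$, and $\arg0=0$. For $\Re p>0$, let $K(p)$ be any one of the following numbers whose conditions are met:
\begin{itemize}
\item[(i)] $1+V_p\big(\arg(1-z)-\arg(\gamma+1-p)\big)$, if $\Re z\le\frac12$ and $\Re(\gamma+1-p)\ge0$;
\item[(ii)] $\big|\frac{\gamma}{\gamma-p}\big|\big(1+V_p(\arg(1-z)-\arg(\gamma-p))\big)$, if $\Re(\gamma-p)\ge0$ and $\gamma\ne p$;
\item[(iii)] $\e^{\pi|\Im p|}(1+\sec\sigma)^{\Re p}\sec(\arg\gamma+\sigma)$, if $\Re z\le\frac12$, $\gamma\neq0$, $|\sigma|<\frac\pi2$ and $|\arg\gamma+\sigma|<\frac\pi2$.
\end{itemize}

\begin{theorem}\label{ThmF}
Let $a$, $b$ be complex, $N>\max(-\Re a,-\Re b)$, and let $m>\Re a-1$ be a non-negative integer. Then
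\[
\big|R_N^{(F)}\big|\le|t_N|\,\frac{\Gamma(\Re a+N)\Gamma(m+1-\Re a)}{|\Gamma(a+N)\Gamma(m+1-a)|}\sum_{j=0}^m\binom mj\frac{|(b+N)_j(1-b)_{m-j}|}{(N+1)_m}K(b+N+j).
\]
If $a=\frac12+\mu$ and $b=\frac12-\mu$, then also
\begin{equation}\label{Fmu}
\big|R_N^{(F)}\big|\le\Omega_N(\mu)K\left(N+\tfrac12\right)|t_N|.
\end{equation}
\end{theorem}

For example, if $a<1$ and $b$ are real, then $|R_N^{(F)}|\le(1+\chi(b+N))|t_N|$ whenever $\Re z\le\frac12$ and $\Re c\ge b$.

\section{Legendre functions for large $\nu$ and fixed $\mu$: error bounds}\label{SecLegendre}

The first two theorems cover a closed half-plane of degrees.

\begin{theorem}\label{ThmQ}
Let $\xi\in\DD_1$, $|\Re\mu|<N+\frac12$ and $\Re\nu\ge N-\frac12$, $\nu\ne N-\frac12$. Then
\[
\big|R_N^{(Q)}-T_N(x)\big|\le\Omega_N(\mu)V_{N+\frac12}(\arg x-\theta)|T_N(x)|\le\Omega_N(\mu)\chi\left(N+\tfrac12\right)|T_N(x)|.
\]
If $\Re\nu>N-\frac12$, then in addition $|R_N^{(Q)}|\le\Omega_N(\mu)\sec\theta\,|T_N(x)|$.
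\end{theorem}

\begin{theorem}\label{ThmP}
Under the hypotheses of Theorem \ref{ThmQ}, let $\Theta=\theta+2\Im\xi-\arg x$, and choose $j\in\{-2,-1,0,1\}$ with $2j\pi\le\Theta\le(2j+2)\pi$. In \eqref{Pexp} take $C=C_j$, where
\begin{align*}
C_0&=\im\e^{-\pi\im\mu},& C_1&=C_0-2\im\cos(\pi\mu)\e^{2\pi\im\nu},\\
C_{-1}&=-\im\e^{\pi\im\mu},& C_{-2}&=C_{-1}+2\im\cos(\pi\mu)\e^{-2\pi\im\nu}.
\end{align*}
Then
\[
\big|R_N^{(P)}-T_N(1-x)\big|\le\Omega_N(\mu)V_{N+\frac12}\big(\Theta-(2j+1)\pi\big)|T_N(1-x)|.
\]
In particular, $|R_N^{(P)}|\le\big(1+\Omega_N(\mu)\chi(N+\frac12)\big)|T_N(1-x)|$.
\end{theorem}

The angle $\Theta$ is the phase of $\lambda\e^\xi\sinh\xi$. For real $\nu$ and non-real $\xi$, the multiplier is the one in \cite{NOD}. The following theorem reaches the rest of the sector; its constants are not claimed to be sharp.

\begin{theorem}\label{ThmSector}
Let $\xi\in\DD_1$, $|\Re\mu|<N+\frac12$ and $|\sigma|<\frac\pi2$.

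{\rm(a)} If $|\lambda|\cos(\theta+\sigma)>|\Im\mu|$, then $|R_N^{(Q)}|\le S_N|T_N(x)|$, where
\[
S_N=\frac{\Gamma(\frac12+\Re\mu)\Gamma(N+\frac12-\Re\mu)}{|\Gamma(\frac12+\mu)\Gamma(N+\frac12-\mu)|}\,
\frac{\e^{2\pi|\Im\mu|}(\sec\sigma)^{N+1}(1+\sec\sigma)^{N+\frac12+\Re\mu}}{\cos(\theta+\sigma)-|\Im\mu|/|\lambda|}
\]
for $\Re\mu\ge0$. For $\Re\mu<0$, replace $\mu$ by $-\mu$ in $S_N$.

{\rm(b)} If $\nu$ is not real, $|\arg(-\lambda)+\sigma|<\frac\pi2$ and $C=\sin(\pi(\nu+\mu))/\cos(\pi\nu)$, then
\[
\big|R_N^{(P)}\big|\le\Omega_N(\mu)(1+\sec\sigma)^{N+\frac12}\sec(\arg(-\lambda)+\sigma)\,|T_N(1-x)|.
\]
\end{theorem}

With $\sigma=-\frac12\theta$, the factor in (a) stays bounded as $\nu\to\infty$ in $|\arg\nu|\le\pi-\delta$. With $\sigma=-\frac12\arg(-\lambda)$, the factor in (b) stays bounded in $\delta\le|\arg\nu|\le\pi-\delta$. Both are independent of $\xi$, and both cover the conical functions.

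We turn to the best constants.

\begin{theorem}\label{ThmOne}
Let $\xi>0$, $N\ge1$, and let $\mu$ be real with $|\mu|<N+\frac12$. Then
\[
\big|R_N^{(Q)}\big|\le|T_N(x)|
\]
for every complex $\nu\neq N-\frac12$ with $\Re\nu\ge N-\frac12$. Unless both sides vanish identically, the constant $1$ cannot be lowered.
\end{theorem}

Define $r_N(w)$ by $K_\mu(w)=\sqrt{\pi/(2w)}\,\e^{-w}\big(\sum_{n<N}a_n(\mu)w^{-n}+r_N(w)\big)$, and put
\[
\BB_N(\mu)=\sup_{|\arg w|<\pi}\left|\frac{r_N(w)}{a_N(\mu)w^{-N}}\right|,\qquad
\CC_N(\mu)=\sup_{\xi\in\DD_1,\ \Re\nu>N-\frac12}\left|\frac{R_N^{(Q)}}{T_N(x)}\right|.
\]
When $2\mu$ is an odd integer, the quotients are understood as limits in $\mu$.

\begin{theorem}\label{ThmBest}
Let $\mu$ be real, $|\mu|<N+\frac12$, and put $N'=N-\max(0,|\mu|-\frac12)$.

{\rm(a)} We have $\BB_N(\mu)\le\CC_N(\mu)$, and
\[
\BB_N(\mu)^2\le1+\tfrac\pi2\left(N+\tfrac32\right)\quad\text{if }N\ge1,\qquad
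\CC_N(\mu)^2\le1+\frac\pi2\,\frac{(N+1)(N+2)}{N'}\quad\text{if }N'\ge2.
\]
For fixed $\mu$, both constants equal $\sqrt{\pi N/2}+\O(N^{-1/2})$ as $N\to\infty$.

{\rm(b)} There is an $N_0(\mu)$ such that $\CC_N(\mu)=\BB_N(\mu)$ for all $N\ge N_0(\mu)$.

{\rm(c)} If $\nu$ is real in Theorem \ref{ThmP}, then $|R_N^{(P)}|\le\BB_N(\mu)|T_N(1-x)|$.
\end{theorem}

For every $N\ge1$, the bound for $\BB_N(\mu)$ is smaller than the constant $1+\chi(N+\frac12)$ in \cite[Theorem 3.1 and Lemma 7.1]{NOD}. Hence (c) is an improvement even for real degree.

The factorial expansion of $Q_\nu^\mu$ in \cite{NOD} is the hypergeometric series of the function $\mathbf F$ in the definition of $G$. Applying \eqref{Fmu} and (i) with $c=\nu+\frac32$ and $z=1-x$, we obtain a bound in a half-plane that does not depend on $N$.

\begin{corollary}
Let $\Re x\ge\frac12$, $|\Re\mu|<N+\frac12$ and $\Re\nu\ge-1$. After $N$ terms, the remainder of the factorial expansion is at most $\Omega_N(\mu)(1+\chi(N+\frac12))$ times the first neglected term in modulus.
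\end{corollary}

\section{Ferrers functions for large $\nu$ and fixed $\mu$: error bounds}\label{SecFerrers}

For $0<\zeta<\pi$, let $\alpha_n=(\nu-n+\frac12)\zeta+(\mu+n-\frac12)\frac\pi2$ and write
\begin{align*}
\mathsf P_\nu^\mu(\cos\zeta)&=\frac{\sqrt{2/(\pi\sin\zeta)}}{\Gamma(\nu-\mu+1)}\left(\sum_{n=0}^{N-1}a_n(\mu)\Gamma(\kappa-n)\frac{\cos\alpha_n}{\sin^n\zeta}+R_N^{(\mathsf P)}\right),\\
\mathsf Q_\nu^\mu(\cos\zeta)&=-\frac{\sqrt{\pi/(2\sin\zeta)}}{\Gamma(\nu-\mu+1)}\left(\sum_{n=0}^{N-1}a_n(\mu)\Gamma(\kappa-n)\frac{\sin\alpha_n}{\sin^n\zeta}+R_N^{(\mathsf Q)}\right).
\end{align*}

\begin{corollary}\label{CorFerrers}
Let $|\Re\mu|<N+\frac12$ and $\lambda\ne0$. Then
\[
\big|R_N^{(\mathsf P)}\big|,\ \big|R_N^{(\mathsf Q)}\big|\le K\,|a_N(\mu)\Gamma(\lambda)|\,\frac{\cosh(\Im\alpha_N)}{\sin^N\zeta}.
\]
If $\Re\lambda\ge0$, one may take $K=\Omega_N(\mu)\min\big(\sec\theta,1+V_{N+\frac12}(|\theta|+|\zeta-\frac\pi2|)\big)$, or $K=\CC_N(\mu)$ for real $\mu$. Under the conditions on $\lambda$ and $\sigma$ in Theorem \ref{ThmSector}(a), one may take $K=S_N$.
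\end{corollary}

The Gegenbauer function is an explicit multiple of a Legendre or Ferrers function of the first kind \cite[Eqs.\ 14.3.21, 14.3.22]{DLMF}, so the results above apply to it as well.

\section{Proof of Theorems \ref{ThmFone} and \ref{ThmF}}\label{SecProofF}

We first prove three lemmas. In the first, $\lambda$ and $x$ are free variables. For $\Re p>0$, $\Re\lambda\ge0$ and $|\arg x|<\pi$, let
\begin{equation}\label{Idef}
\I_p(\lambda,x)=\lambda\int_0^\infty\frac{\d u}{(1+u)^{\lambda+1}(1+xu)^p}=1-px\int_0^\infty\frac{\d u}{(1+u)^{\lambda}(1+xu)^{p+1}}.
\end{equation}
The two forms are related by an integration by parts.

\begin{lemma}\label{LemI}
As a function of $x$, $\I_p(\lambda,x)$ continues analytically to $|\arg x|<2\pi$ and is bounded in closed subsectors. If $\varphi=\arg x-\arg\lambda$ satisfies $|\varphi|<\frac{3\pi}2$, then $|1-\I_p(\lambda,x)|\le V_p(\varphi)$.
\end{lemma}

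\begin{proof}
Putting $y=xu$ and rotating the path, we find
\begin{equation}\label{Iray}
1-\I_p(\lambda,x)=p\int_0^{\infty\e^{\im\phi}}\left(1+\frac yx\right)^{-\lambda}\frac{\d y}{(1+y)^{p+1}},\qquad|\phi|<\pi,\quad|\phi-\arg x|<\pi.
\end{equation}
This gives the continuation, which is jointly continuous in $\lambda$ and $x$. It also gives the boundedness, since $|1+y/x|$ has a positive lower bound depending only on $\psi=\phi-\arg x$.

By continuity, it suffices to prove the estimate when $\theta=\arg\lambda$ satisfies $|\theta|<\frac\pi2$. Choose $\phi=\operatorname{sgn}(\varphi)\max(0,|\varphi|-\frac\pi2)$. Then $|\theta+\psi|=|\phi-\varphi|\le\frac\pi2$, whence $|\psi|<\pi$, and for $s>0$
\[
\Re\left(\lambda\log(1+s\e^{\im\psi})\right)=|\lambda|\int_0^s\frac{t\cos\theta+\cos(\theta+\psi)}{|t+\e^{\im\psi}|^2}\,\d t\ge0.
\]
Thus the first factor of the integrand in \eqref{Iray} has modulus at most $1$. For real $p$, it follows that
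\[
|1-\I_p(\lambda,x)|\le p\int_0^\infty|1+s\e^{\im\phi}|^{-p-1}\d s.
\]
If $|\phi|\le\frac\pi2$, then $|1+s\e^{\im\phi}|$ is at least $1+s\cos\phi$ and at least $\sqrt{1+s^2}$. These give the bounds $\sec\phi$ and $\chi(p)$. If $|\phi|>\frac\pi2$, extending the integral to the whole real line gives $2\chi(p)|\sin\phi|^{-p}$. In each case we arrive at $V_p(\varphi)$. For complex $p$, use $|(1+y)^{-p-1}|\le\e^{\pi|\Im p|}|1+y|^{-\Re p-1}$.
\end{proof}

The second lemma sharpens an inequality of \cite[\S6]{NOD}, which has $2\sec\sigma$ in place of $1+\sec\sigma$.

\begin{lemma}\label{LemH}
Let $\Re z\le\frac12$, $E(\tau)=1-\e^{-\tau}$ and $H(\tau)=1-zE(\tau)$. If $\arg\tau=\sigma$ and $|\sigma|<\frac\pi2$, then
\[
E(\Re\tau)\le|E(\tau)|\le E(\Re\tau)\sec\sigma,\qquad|H(\tau)|^{-1}\le1+\sec\sigma.
\]
Moreover, $|\arg E(\tau)|<\frac\pi2$ and $|\arg H(\tau)|<\pi$.
\end{lemma}

\begin{proof}
We have $\Re E(\tau)\ge E(\Re\tau)>0$, and the upper bound follows from $E(\tau)=\int_0^\tau\e^{-t}\d t$. With $\omega=z/(z-1)$, we have $|\omega|\le1$ and $H(\tau)=(1-z)(1-\omega\e^{-\tau})$. Both factors have positive real part. Finally,
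\[
\left|\frac1{H(\tau)}-1\right|=\left|\frac{\omega E(\tau)}{1-\omega\e^{-\tau}}\right|\le\frac{|E(\tau)|}{E(\Re\tau)}\le\sec\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemMix}
Let $|\Re\mu|<N+\frac12$. There is a measure $\varrho_N$ on $(0,1]$, of mass $1$ and total variation at most $\Omega_N(\mu)$, such that for $|\arg(1+y)|<\pi$
\begin{equation}\label{mix}
\Phi_N(y):=F\left(N+\tfrac12+\mu,N+\tfrac12-\mu;N+1;-y\right)=\int(1+\beta y)^{-N-\frac12}\,\d\varrho_N(\beta).
\end{equation}
For real $\mu$ it is a probability measure.
\end{lemma}

\begin{proof}
By \cite[Eq.\ 5.12.7]{DLMF},
\[
D_N(\mu):=\int_0^\infty\frac{\cosh(\mu v)}{\cosh^{2N+1}(v/2)}\,\d v=\frac{4^N}{(2N)!}\Gamma\left(N+\tfrac12+\mu\right)\Gamma\left(N+\tfrac12-\mu\right).
\]
Divide the measure in this integral by $D_N(\mu)$, and let $\varrho_N$ be its image under $\beta=\cosh^{-2}(v/2)$. Its variation is at most $D_N(\Re\mu)/|D_N(\mu)|=\Omega_N(\mu)$. Its $n$th moment is
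\[
\frac{D_{N+n}(\mu)}{D_N(\mu)}=\frac{(N+\frac12+\mu)_n(N+\frac12-\mu)_n}{(N+\frac12)_n(N+1)_n}.
\]
Hence the two sides of \eqref{mix} have the same Maclaurin series.
\end{proof}

We now prove the theorems. Put $A=a+N$ and $B=b+N$. Then $R_N^{(F)}=t_NJ(z)$, where $J$ is the continuation to the cut plane of
\begin{equation}\label{Jser}
J(z)=\sum_{n=0}^\infty\frac{(A)_n(B)_n}{(N+1)_n}\,\frac{z^n}{(c+N)_n}.
\end{equation}

For Theorem \ref{ThmFone}, note that $J(z)=N\int_0^1(1-u)^{N-1}F(A,B;c+N;zu)\,\d u$ if $N\ge1$, and $J(z)=F(A,B;c;z)$ if $N=0$. So it is enough to show that $|F(A,B;c+N;z)|\le1$ for $z\le0$. By Pfaff's transformation,
\[
F(A,B;c+N;z)=(1-\omega)^A\sum_{k=0}^\infty\frac{(A)_k}{k!}\,\frac{(c+N-B)_k}{(c+N)_k}\,\omega^k,\qquad\omega=\frac z{z-1}\in[0,1).
\]
Since $\Re(c+N)\ge B/2>0$, the second quotient has modulus at most $1$. As $A>0$, the binomial theorem completes the proof.

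For Theorem \ref{ThmF}, let $\J_p(z)=F(p,1;\gamma+1;z)$. We claim that
\begin{equation}\label{claim}
|\J_p(\beta z)|\le K(p),\qquad 0<\beta\le1.
\end{equation}
Replacing $z$ by $\beta z$ preserves the condition $\Re z\le\frac12$ and moves $\arg(1-z)$ towards $0$. This does not increase $K(p)$, because $V_p(\varphi)$ is non-decreasing in $|\varphi|$ and constant for $|\varphi|\le\frac\pi2$. So we may take $\beta=1$. Euler's integral gives
\[
\J_p(z)=\gamma\int_0^1\frac{(1-t)^{\gamma-1}}{(1-zt)^p}\,\d t=1+pz\int_0^1\frac{(1-t)^{\gamma}}{(1-zt)^{p+1}}\,\d t,
\]
the first form for $\Re\gamma>0$ and the second for $\Re\gamma>-1$. Substituting $t=u/(1+u)$, we obtain
\[
\J_p(z)=1+\frac z{1-z}\big(1-\I_p(\gamma+1-p,1-z)\big),\qquad \J_p(z)=\frac\gamma{\gamma-p}\I_p(\gamma-p,1-z),
\]
under the conditions of (i) and (ii), respectively. Lemma \ref{LemI} settles these two cases, since $|z|\le|1-z|$ in (i). Substituting $t=E(\tau)$ instead gives $\J_p(z)=\gamma\int_0^\infty\e^{-\gamma\tau}H(\tau)^{-p}\d\tau$. By Lemma \ref{LemH}, we may rotate the path to $\arg\tau=\sigma$ and continue analytically to $|\arg\gamma+\sigma|<\frac\pi2$. The same lemma then yields (iii), and \eqref{claim} is proved.

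By \eqref{Jser} and Lemma \ref{LemMix}, $J(z)=\int\J_{N+1/2}(\beta z)\,\d\varrho_N(\beta)$ when $a=\frac12+\mu$, $b=\frac12-\mu$. This proves \eqref{Fmu}. In general, Vandermonde's identity $(N+1+n)_m=\sum_j\binom mj(B+n)_j(1-b)_{m-j}$ shows that
\[
\frac{(A)_n(B)_n}{(N+1)_n}=\frac{(A)_n}{(N+m+1)_n}\sum_{j=0}^m\binom mj\frac{(B)_j(1-b)_{m-j}}{(N+1)_m}(B+j)_n.
\]
Writing the first factor on the right as a beta integral, we find
\[
J(z)=\frac{(N+m)!}{\Gamma(A)\Gamma(m+1-a)}\sum_{j=0}^m\binom mj\frac{(B)_j(1-b)_{m-j}}{(N+1)_m}\int_0^1\beta^{A-1}(1-\beta)^{m-a}\J_{B+j}(\beta z)\,\d\beta.
\]
The theorem follows on taking absolute values and using \eqref{claim}.

\section{Proof of Theorems \ref{ThmQ}--\ref{ThmSector} and Corollary \ref{CorFerrers}}\label{SecProofL}

From now on $a=\frac12+\mu$, $b=\frac12-\mu$, $A=a+N$ and $B=b+N$.

\begin{lemma}\label{LemRep}
Let $|\Re\mu|<N+\frac12$, $\Re\lambda\ge0$, $\lambda\ne0$ and $|\arg x|<\pi$. Then $G(x)=\sum_{n<N}T_n(x)+T_N(x)\rho_N(\lambda,x)$, where
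\begin{equation}\label{rep}
\rho_N(\lambda,x)=\lambda\int_0^\infty\frac{\Phi_N(xu)}{(1+u)^{\lambda+1}}\,\d u=\lambda\int_0^\infty\e^{-\lambda\tau}\Psi_x(\tau)\,\d\tau,\qquad\Psi_x(\tau)=\Phi_N\big(x(\e^\tau-1)\big).
\end{equation}
Moreover,
\begin{equation}\label{repmix}
\rho_N(\lambda,x)=\int\I_{N+\frac12}(\lambda,\beta x)\,\d\varrho_N(\beta),
\end{equation}
and this formula continues $\rho_N$ and $G$ analytically to $|\arg x|<2\pi$.
\end{lemma}

\begin{proof}
By continuity in $\mu$, we may assume that $2\mu$ is not an odd integer. Barnes' integral \cite[Eq.\ 15.6.7]{DLMF} reads
\[
G(x)=\frac1{2\pi\im\,\Gamma(a)\Gamma(b)}\int_{-\im\infty}^{\im\infty}\Gamma(a+t)\Gamma(b+t)\Gamma(\kappa-t)\Gamma(-t)x^t\,\d t,
\]
where the path separates the poles of the first two factors from those of the last two. Take $0<\varepsilon<\min(1,\Re A,\Re B)$ and move the path to $\Re t=N-\varepsilon$. Only the poles $t=0,\dots,N-1$ are crossed, and they contribute $\sum_{n<N}T_n(x)$. In the remaining integral put $t=N+s$, and use
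\[
\Gamma(-N-s)\Gamma(\lambda-s)=(-1)^N\frac{\Gamma(-s)\Gamma(\lambda+1)}{\Gamma(N+1+s)}\int_0^\infty\frac{u^s\,\d u}{(1+u)^{\lambda+1}},\qquad\Re s=-\varepsilon.
\]
The double integral converges absolutely. By \cite[Eq.\ 15.6.6]{DLMF},
\[
\frac1{2\pi\im}\int_{\Re s=-\varepsilon}\frac{\Gamma(A+s)\Gamma(B+s)\Gamma(-s)}{\Gamma(N+1+s)}(xu)^s\,\d s=\frac{\Gamma(A)\Gamma(B)}{N!}\Phi_N(xu),
\]
and \eqref{rep} follows. Inserting \eqref{mix} gives \eqref{repmix}, first for $\Re\lambda>0$ and then by continuity. The last assertion follows from the boundedness in Lemma \ref{LemI}.
\end{proof}

Since $\varrho_N$ has mass $1$, Lemma \ref{LemI} and \eqref{repmix} show that
\begin{equation}\label{key}
|\rho_N(\lambda,x)-1|\le\Omega_N(\mu)V_{N+\frac12}(\arg x-\theta),\qquad|\arg x-\theta|<\tfrac{3\pi}2.
\end{equation}
If $\Re x\ge0$, then $|\Psi_x|\le\Omega_N(\mu)$ by \eqref{mix}, so \eqref{rep} gives $|\rho_N|\le\Omega_N(\mu)\sec\theta$. This proves Theorem \ref{ThmQ}.

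We continue with Theorem \ref{ThmP}. Put $\tilde x=1-x=-x\e^{-2\xi}$ and suppose that $\kappa\notin\mathbb Z$. The connection formula \cite[Eq.\ 14.9.12]{DLMF} and \eqref{QG} give
\begin{equation}\label{Pconn}
\sqrt{2\pi\sinh\xi}\;\Gamma(\nu-\mu+1)P_\nu^\mu(\cosh\xi)=\e^{\kappa\xi}\Gamma(\kappa)F(a,b;1-\kappa;\tilde x)+\frac{\sin(\pi(\nu+\mu))}{\cos(\pi\nu)}\e^{-\kappa\xi}G(x).
\end{equation}
From \cite[Eqs.\ 15.8.4, 15.8.1]{DLMF} we have
\[
\Gamma(\kappa)F(a,b;1-\kappa;\tilde x)=G(\tilde x)+\frac{\cos(\pi\mu)}{\sin(\pi\kappa)}\,\tilde x^\kappa x^{-\kappa}G(x).
\]
By analytic continuation this holds for $\Re\tilde x<\frac12$, $|\arg\tilde x|<2\pi$. Choose the branch $\arg\tilde x=\arg x-2\Im\xi+(2j+1)\pi$. Then $\arg\tilde x-\theta=(2j+1)\pi-\Theta$ lies in $[-\pi,\pi]$, and $\tilde x^\kappa x^{-\kappa}=\e^{-2\kappa\xi+(2j+1)\pi\im\kappa}$. The right-hand side of \eqref{Pconn} becomes
\[
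\e^{\kappa\xi}G(\tilde x)+\left(\sin(\pi\mu)+\cos(\pi\mu)\frac{\e^{(2j+1)\pi\im\kappa}-\cos(\pi\kappa)}{\sin(\pi\kappa)}\right)\e^{-\kappa\xi}G(x).
\]
The expression in parentheses equals $C_j$, and the condition $\kappa\notin\mathbb Z$ is now removed by continuity. Hence $R_N^{(P)}=T_N(\tilde x)\rho_N(\lambda,\tilde x)$, and \eqref{key} completes the proof.

Next we prove Theorem \ref{ThmSector}. The series of $\Gamma(\kappa)F(a,b;1-\kappa;\tilde x)$ has the terms $T_n(\tilde x)$. So part (b) follows from \eqref{Pconn} and \eqref{Fmu}, using (iii) with $\gamma=-\lambda$.

In part (a) we may assume $\Re\mu\ge0$, because $G$ and $T_n$ are even in $\mu$. We allow any $x$ with $\Re x\ge\frac12$, and take $z=1-x$ in Lemma \ref{LemH}. In Euler's integral
\[
\Phi_N(y)=\frac{N!}{\Gamma(B)\Gamma(a)}\int_0^1t^{B-1}(1-t)^{a-1}(1+ty)^{-A}\,\d t,
\]
put $y=x(\e^\tau-1)$ and $t=(\e^s-1)/(\e^\tau-1)$. The result is
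\begin{equation}\label{Psicont}
\Psi_x(\tau)=\frac{N!}{\Gamma(B)\Gamma(a)}\frac{\e^{-B\tau}}{E(\tau)^N}\int_0^\tau\e^{-2\mu s}E(s)^{B-1}E(\tau-s)^{a-1}H(s)^{-A}\,\d s.
\end{equation}
With a straight path of integration, this continues $\Psi_x$ analytically to $\Re\tau>0$.

Let $\arg\tau=\sigma$. We compare \eqref{Psicont} with the same formula for the values $\Re\tau$, $\Re\mu$ and $x=1$. In that formula $H=1$, and its value lies in $(0,1]$ by Lemma \ref{LemMix}. By Lemma \ref{LemH}, the comparison introduces at most the following factors:
\begin{itemize}
\item $\e^{2\pi|\Im\mu|}$ from the phases of $E(s)$, $E(\tau-s)$ and $H(s)$;
\item $(1+\sec\sigma)^{\Re A}$ from $|H(s)|$;
\item $(\sec\sigma)^N$ from the powers of $|E|$, since $\Re B$ and $\Re a$ are positive with sum $N+1$, so that $\max(\Re B-1,0)+\max(\Re a-1,0)\le N$;
\item $\sec\sigma$ from $|\d s|$;
\item $\e^{|\Im\mu||\tau|}$ from the exponentials, since $|\Im(\tau-2s)|\le|\tau|$.
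\end{itemize}
Therefore
\[
|\Psi_x(\tau)|\le\frac{\Gamma(\Re B)\Gamma(\Re a)}{|\Gamma(B)\Gamma(a)|}\e^{2\pi|\Im\mu|}(\sec\sigma)^{N+1}(1+\sec\sigma)^{\Re A}\e^{|\Im\mu||\tau|}.
\]
For large positive $\lambda$, this bound allows us to rotate the $\tau$-path in \eqref{rep} to $\arg\tau=\sigma$. By analytic continuation in $\lambda$, the first assertion of Lemma \ref{LemRep} then holds with the rotated path throughout the half-plane $\Re(\lambda\e^{\im\sigma})>|\Im\mu|$. Integrating the bound gives $|\rho_N|\le S_N$.

To prove Corollary \ref{CorFerrers}, let $x_\pm=\e^{\pm\im(\zeta-\pi/2)}/(2\sin\zeta)$, so that $\Re x_\pm=\frac12$. The hypergeometric representations of the Ferrers functions in \cite[\S9]{NOD} read
\begin{align*}
\Gamma(\nu-\mu+1)\mathsf P_\nu^\mu(\cos\zeta)&=\sqrt{\frac2{\pi\sin\zeta}}\;\frac{\e^{\im\alpha_0}G(x_-)+\e^{-\im\alpha_0}G(x_+)}2,\\
\Gamma(\nu-\mu+1)\mathsf Q_\nu^\mu(\cos\zeta)&=-\sqrt{\frac\pi{2\sin\zeta}}\;\frac{\e^{\im\alpha_0}G(x_-)-\e^{-\im\alpha_0}G(x_+)}{2\im}.
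\end{align*}
Since $\e^{\mp\im\alpha_0}(2x_\pm)^n=\e^{\mp\im\alpha_n}/\sin^n\zeta$, the corollary holds with $K=\max|\rho_N(\lambda,x_\pm)|$. The bounds for $\rho_N$ obtained above are valid on $\Re x=\frac12$, and so is $|\rho_N|\le\CC_N(\mu)$, by continuity.

\section{Proof of Theorem \ref{ThmOne}}\label{SecProofOne}

Part (a) of the next lemma rests on the argument behind P\'olya's convexity criterion \cite{Polya}.

\begin{lemma}\label{LemMod}
Let $\Psi$ be smooth on $[0,\infty)$, with $\Psi(0)=1$ and with $\Psi$, $\Psi'$, $\Psi''$ integrable. For $\Re\lambda\ge0$, put $L(\lambda)=\lambda\int_0^\infty\e^{-\lambda\tau}\Psi(\tau)\,\d\tau$.

{\rm(a)} If $\Psi\ge0$, $\Psi^{(4)}\ge0$, and $\Psi,\dots,\Psi^{(4)}$ decay exponentially, then $|L(\lambda)|\le1$.

{\rm(b)} If $|\Psi(\tau)|\le(1+k^2\tau^2)^{-p/2}$ and $|\Psi''(\tau)|\le Dk^2(1+k^2\tau^2)^{-p/2-1}$, where $k>0$ and $p\ge\frac32$, then $|L(\lambda)|^2\le1+\pi D/(2p)$.
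\end{lemma}

\begin{proof}
The function $L(\lambda)=1+\int_0^\infty\e^{-\lambda\tau}\Psi'(\tau)\,\d\tau$ is bounded. By the Phragm\'en--Lindel\"of principle, we need only consider $\lambda=\im\ell$ with $\ell$ real. Multiplying out,
\[
|L(\im\ell)|^2=1+2\Re\int_0^\infty\e^{-\im\ell u}\left(\Psi'(u)+\int_0^\infty\overline{\Psi'(\tau)}\,\Psi'(\tau+u)\,\d\tau\right)\d u.
\]
An integration by parts in $\tau$ turns this into
\begin{equation}\label{mod}
|L(\im\ell)|^2=1-2\Re\int_0^\infty\e^{-\im\ell u}h(u)\,\d u,\qquad h(u)=\int_0^\infty\overline{\Psi(\tau)}\,\Psi''(\tau+u)\,\d\tau.
\end{equation}

In case (a), $h$ is real and $h''\ge0$. For $\ell\ne0$, two integrations by parts give
\[
\int_0^\infty h(u)\cos(\ell u)\,\d u=\ell^{-2}\int_0^\infty h''(u)(1-\cos(\ell u))\,\d u\ge0,
\]
and the assertion follows.

In case (b), let $W_p=\int_0^{\pi/2}\cos^ps\,\d s$. The substitution $k\tau=\tan s$ yields
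\[
2\int_0^\infty|h(u)|\,\d u\le2D\int_0^{\pi/2}\cos^ps\int_0^s\cos^{p-2}t\,\d t\,\d s=D\,\frac{p^2W_p^2-1}{p(p-1)}.
\]
Here we used $(p-1)\int_0^s\cos^{p-2}t\,\d t=p\int_0^s\cos^pt\,\d t-\sin s\cos^{p-1}s$. Since $W_{p+2}=\frac{p+1}{p+2}W_p$, the quantity $(2p+1)W_p^2$ increases when $p$ is replaced by $p+2$. Its limit is $\pi$, so
\[
p^2W_p^2-1\le\frac\pi2(p-1)+\frac{\pi(p+1)}{2(2p+1)}-1\le\frac\pi2(p-1)\qquad\text{for }p\ge\tfrac32.
\]
Together with \eqref{mod}, this proves (b).
\end{proof}

For the rest of the paper $\mu$ is real and $q=|\mu|-\frac12\in[-\frac12,N)$. Euler's transformation and Euler's integral give
\begin{equation}\label{mix2}
\Phi_N(y)=\frac{F(-q,q+1;N+1;-y)}{(1+y)^{N}}=\int_0^1\frac{(1+\beta y)^q}{(1+y)^N}\,\d\upsilon_N(\beta),
\end{equation}
where $\upsilon_N$ is the probability measure proportional to $\beta^q(1-\beta)^{N-q-1}\d\beta$.

Let $N\ge1$. We verify that $\Psi_x$ satisfies the hypotheses of Lemma \ref{LemMod}(a) for $x\ge1$, starting with $x=1$. By \eqref{mix2}, $\Psi_1$ is an average of the functions $f(\tau)=\e^{-N\tau}(1-\beta+\beta\e^\tau)^q$. Put
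\[
s=\frac{1-\beta}{1-\beta+\beta\e^\tau}\in(0,1),\qquad M=N-q(1-s),\qquad v=qs(1-s).
\]
Then $s'=-s(1-s)$, $f'=-Mf$ and $M'=-v$. Repeated differentiation gives
\begin{equation}\label{fourth}
\frac{f^{(4)}}f=M^4+3v^2+vY,\qquad Y=6M^2+4M(1-2s)+1-6s+6s^2.
\end{equation}

Suppose that $q\ge0$. Then $v\ge0$ and $M\ge Ns\ge s$. For $M\ge s$ the polynomial $Y$ increases with $M$, and at $M=s$ it equals $4s^2-2s+1>0$. So \eqref{fourth} is positive.

Suppose that $-\frac12\le q<0$. Then $M\ge N\ge1$, $|v|\le\frac18$ and $|v|=(M-N)s$. Using $s(1-2s)\le\frac18$, we get
\[
|v|Y\le\tfrac18(6M^2+1)+4M(M-N)s(1-2s)\le\tfrac78M^2+\tfrac12M(M-1)<M^3\le M^4.
\]
So \eqref{fourth} is positive in this case too.

We have $0<f\le\e^{-N'\tau}$ with $N'=N-\max(q,0)>0$, and the quotients $f^{(j)}/f$ are bounded uniformly in $\beta$ and $\tau$. Hence $\Psi_1^{(4)}\ge0$, and $\Psi_1$ and its derivatives decay exponentially. Integrating from infinity, we conclude that $(-1)^j\Psi_1^{(j)}\ge0$ for $0\le j\le4$.

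Now let $\xi>0$, so that $x>1$. Then $\Psi_x=\Psi_1\circ S$, where
\[
S(\tau)=\log\big(1+x(\e^\tau-1)\big)\ge\tau,\qquad S'(\tau)=\sum_{k=0}^\infty\e^{-k(2\xi+\tau)}.
\]
The derivatives of $S$ are bounded, and $(-1)^{j-1}S^{(j)}\ge0$ for $j\ge1$. Consequently every term in Fa\`a di Bruno's formula for $\Psi_x^{(4)}$ is non-negative, and $\Psi_x,\dots,\Psi_x^{(4)}$ decay exponentially. Lemma \ref{LemMod}(a) and \eqref{rep} give $|\rho_N|\le1$. The constant is optimal because $\rho_N\to\Psi_x(0)=1$ as $\lambda\to+\infty$.

\section{Proof of Theorem \ref{ThmBest}}\label{SecProofBest}

We first express $\BB_N(\mu)$ through $\Phi_N$. Let $g_N(w)=r_N(w/2)(w/2)^N/a_N(\mu)$. Boyd's formula \cite{Boyd} (see also \cite[\S1]{NemesBessel}) states that, for $|\arg w|<\pi$,
\begin{equation}\label{Boyd}
g_N(w)=\int_0^\infty\frac{w\,k_N(t)}{w+t}\,\d t,\qquad k_N(t)=\frac{N!\,t^{N-\frac12}\e^{-t/2}K_\mu(t/2)}{\sqrt\pi\,\Gamma(A)\Gamma(B)}.
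\end{equation}
Since $\e^{-t/2}K_\mu(t/2)=\int_0^\infty\e^{-t\cosh^2(v/2)}\cosh(\mu v)\,\d v$, the proof of Lemma \ref{LemMix} shows that $\Phi_N$ is the Laplace transform of $k_N$. Therefore
\begin{equation}\label{gL}
g_N(\lambda/x)=\lambda\int_0^\infty\e^{-\lambda u}\Phi_N(xu)\,\d u,\qquad\Re\lambda>0,\quad\Re x\ge0,\quad x\neq0.
\end{equation}
Taking $x=\im$ and using $g_N(\bar w)=\overline{g_N(w)}$, we obtain
\begin{equation}\label{Bsup}
\BB_N(\mu)=\sup_{\Re\lambda\ge0}\left|1+\im\int_0^\infty\e^{-\lambda u}\Phi_N'(\im u)\,\d u\right|.
\end{equation}

For $\lambda>0$, \eqref{rep} and \eqref{gL} show that $\rho_N(\lambda,x)=\int_0^\infty s^{\lambda-1}\e^{-s}g_N(s/x)\,\d s/\Gamma(\lambda)$, first for $x>0$ and then for $|\arg x|<\pi$. Thus $|\rho_N|\le\BB_N(\mu)$ for $|\arg x|\le\pi$, which proves (c).

We now prove (a). If $\Re\lambda>0$ and $\Re x>0$, dominated convergence gives
\[
\rho_N(t\lambda,tx)=\lambda\int_0^\infty\left(1+\frac ut\right)^{-t\lambda-1}\Phi_N(xu)\,\d u\to g_N(\lambda/x),\qquad t\to+\infty.
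\]
Every $w$ with $|\arg w|<\pi$ is of the form $\lambda/x$, so $\BB_N(\mu)\le\CC_N(\mu)$.

For the upper bound on $\BB_N(\mu)$, apply Lemma \ref{LemMod}(b) to $(1+\im\beta\tau)^{-p}$ with $p=N+\frac12$, $k=\beta$ and $D=p(p+1)$, and integrate with respect to $\varrho_N$. For a lower bound, note that $\Im g_N(-N+\im0)=\pi Nk_N(N)$ by \eqref{Boyd}. Stirling's formula and $K_\mu(N/2)=\sqrt{\pi/N}\e^{-N/2}(1+\O(1/N))$ then give
\begin{equation}\label{lower}
\BB_N(\mu)\ge\pi Nk_N(N)=\sqrt{\pi N/2}\,\big(1+\O(1/N)\big).
\end{equation}

By \eqref{key}, $\rho_N$ is bounded for $\Re\lambda\ge0$, $\Re x\ge\frac12$. The Phragm\'en--Lindel\"of principle in each variable, together with complex conjugation, shows that
\begin{equation}\label{Csup}
\CC_N(\mu)=\sup\left\{|\rho_N(\lambda,x)|:\Re\lambda=0,\ \Re x=\tfrac12,\ \Im x\ge0\right\}.
\end{equation}
For such $x$ and $y=x(\e^\tau-1)$, we have
\begin{equation}\label{ybound}
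|1+y|^2=\e^\tau\left(1+4|x|^2\sinh^2(\tau/2)\right)\ge\e^\tau(1+|x|^2\tau^2),\qquad|1+y|\le2|x|\e^\tau.
\end{equation}
Also $\Phi_N'=-d_N\Phi_{N+1}$, where $0<d_N=AB/(N+1)\le N+\frac1{4(N+1)}$. Since $\Re y\ge0$, \eqref{mix2} gives
\begin{equation}\label{Phibound}
|\Phi_{N+j}(y)|\le|1+y|^{-N'-j},\qquad j=0,1,2.
\end{equation}
If $N'\ge2$, it follows that $|\Psi_x(\tau)|\le(1+|x|^2\tau^2)^{-N'/2}$ and
\[
|\Psi_x''(\tau)|=d_N\left|d_{N+1}x^2\e^{2\tau}\Phi_{N+2}(y)-x\e^\tau\Phi_{N+1}(y)\right|\le\frac{d_N(d_{N+1}+2)|x|^2}{(1+|x|^2\tau^2)^{N'/2+1}}.
\]
As $d_N(d_{N+1}+2)\le(N+1)(N+2)$, Lemma \ref{LemMod}(b) gives the upper bound on $\CC_N(\mu)$. With \eqref{lower}, this completes the proof of (a).

It remains to prove (b). We shall show that, near its largest values on the set in \eqref{Csup}, $|\rho_N|$ increases as $x$ moves to infinity with $\lambda/|x|$ fixed. Parametrise that set by $\delta\in(0,2\sqrt N]$ and $\eta\in\mathbb R$, as follows:
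\[
x=\frac{\sqrt N}\delta\e^{\im\alpha},\qquad\alpha=\arccos\frac\delta{2\sqrt N},\qquad\lambda=-\frac{\im N}\delta\big(\sqrt N+\eta\big).
\]
Integrate \eqref{rep} by parts and put $\tau=\delta s/N$. This gives
\begin{equation}\label{scaled}
Z_N(\eta,\delta):=\frac{|\rho_N|^2}N=\left|\frac1{\sqrt N}-\int_0^\infty\e^{\im\eta s}f_N(s,\delta)\,\d s\right|^2,
\end{equation}
where
\[
f_N(s,\delta)=\frac{d_N}N\e^{\im\alpha+\im\sqrt Ns+\tau}\Phi_{N+1}(y),\qquad y=\frac{\e^{\im\alpha}s}{\sqrt N}\,\frac{\e^\tau-1}\tau.
\]
These expressions extend smoothly to $\delta=0$, where $y=\im s/\sqrt N$. By \eqref{Bsup},
\begin{equation}\label{edge}
NZ_N(\eta,0)\le\BB_N(\mu)^2.
\end{equation}
For large $N$ and $j=1,2$, the inequalities \eqref{ybound} and \eqref{Phibound} give
\begin{equation}\label{dom}
\e^{2\tau}|\Phi_{N+j}(y)|\le\e^{-\delta s/4}(1+s^2/N)^{-N'/2}\le(1+s^2/8)^{-2}.
\end{equation}
Since $d_N/N\to1$, the first of these shows that
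\begin{equation}\label{far}
\limsup_{N\to\infty}\ \sup_{\eta\in\mathbb R,\ \delta\ge1}Z_N(\eta,\delta)\le\left(\int_0^\infty\e^{-s/4-s^2/2}\d s\right)^2<\frac\pi2.
\end{equation}

Now let $0\le\delta\le1$. Uniformly in $\delta$ and for bounded $s$,
\[
y=\frac{\im s}{\sqrt N}+\frac{\delta s}{2N}+\O(N^{-3/2}),\qquad N\frac{\partial y}{\partial\delta}\to\frac s2.
\]
Hence \eqref{mix2} gives $\e^{\im\sqrt Ns}\Phi_{N+j}(y)\to\e^{-\delta s/2-s^2/2}$ for $j=1,2$. Moreover,
\[
\frac{\partial f_N}{\partial\delta}=\left(\frac sN-\frac{\im}{\sqrt{4N-\delta^2}}\right)f_N-\frac{d_Nd_{N+1}}{N^2}\e^{\im\alpha+\im\sqrt Ns+\tau}\Phi_{N+2}(y)\,N\frac{\partial y}{\partial\delta}.
\]
Thus $f_N$ and $\partial f_N/\partial\delta$ converge, with the same uniformity, to $\im\e^{-\delta s/2-s^2/2}$ and its $\delta$-derivative. For all $s\ge0$ we have $N|\partial y/\partial\delta|\le(s+s^2)\e^\tau$. So by \eqref{dom} both functions are dominated by a constant multiple of $(1+s^2)^{-1}$. We conclude that $Z_N\to Z$ and $\partial Z_N/\partial\delta\to\partial Z/\partial\delta$ uniformly on $\mathbb R\times[0,1]$, where
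\[
Z(\eta,\delta)=\left|\int_0^\infty\e^{\im\eta s-\delta s/2-s^2/2}\d s\right|^2.
\]

The function $Z$ attains its maximum $\pi/2$ only at $(0,0)$, and it tends to zero uniformly in $\delta$ as $|\eta|\to\infty$. At the origin $\partial Z/\partial\delta=-\sqrt{\pi/2}$. Choose a rectangle $U=[-\varepsilon,\varepsilon]\times[0,\varepsilon]$, with $0<\varepsilon<1$, on which $\partial Z/\partial\delta\le-1$.

For large $N$, the function $Z_N$ decreases with $\delta$ on $U$, so $NZ_N\le\BB_N(\mu)^2$ there by \eqref{edge}. Outside $U$, the uniform convergence and \eqref{far} give $Z_N\le\frac\pi2-\varepsilon'$ for large $N$, with a fixed $\varepsilon'>0$. By \eqref{lower}, we then have $NZ_N\le\BB_N(\mu)^2$ there as well. Thus $\CC_N(\mu)\le\BB_N(\mu)$ for large $N$, and (b) follows from (a).

\section{A numerical example}

Take $\mu=\frac65$, $\xi=\frac45$, $N=5$ and $\nu=10+\im t$, which is one of the cases plotted in \cite[\S11]{NOD}. The ratio of the bound \eqref{old} to the bound of Theorem \ref{ThmOne} is
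\[
\frac{\Gamma(\frac{11}2)}{|\Gamma(\frac{11}2+\im t)|}=\sqrt{\cosh(\pi t)}\,\prod_{k=0}^4\left(1+\frac{t^2}{(k+\frac12)^2}\right)^{-1/2}.
\]
It equals $1$ at $t=0$ and is about $2.7\times10^8$ at $t=20$. In contrast, the ratio of the new bound to the true error tends to $1$ as $|t|\to\infty$, by the Riemann--Lebesgue lemma applied to $\rho_N=1+\int_0^\infty\e^{-\lambda\tau}\Psi_x'(\tau)\,\d\tau$.

\end{document}
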